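\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb F}
\newcommand{\vp}{\mathsf v}
\newcommand{\bdot}{\boldsymbol{\cdot}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Sequences without short zero-sums]{Sequences over $C_p\oplus C_p$ without short zero-sums: A proof by finite differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G=C_p\oplus C_p$ with $p$ prime, and let $k\in[2,p-2]$. Ebert and Grynkiewicz showed that a sequence of $2p-2+k$ terms from $G$ whose nonempty zero-sum subsequences all have length at least $2p-k$ equals $e_1^{[p-1]}\bdot e_2^{[p-1]}\bdot(e_1+e_2)^{[k]}$ for some basis $(e_1,e_2)$. Their proof depends on Reiher's theorem that every prime has Property B. We give a short proof that quotes no result from zero-sum theory. It includes a proof of Property B for odd primes, obtained from one double count and one computation with a cubic polynomial.
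\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite abelian group, and write $C_n$ for a cyclic group of order $n$. A sequence of terms from $G$ is \emph{zero-sum} if its terms add up to $0$. The Davenport constant $\mathsf D(G)$ is the least length that forces a nonempty zero-sum subsequence, and it is classical that $\mathsf D(C_n\oplus C_n)=2n-1$ \cite{Olson}. Delorme, Ordaz and Quiroz \cite{DOQ} refined it to $\mathsf s_{\le \ell}(G)$, the least length that forces a nonempty zero-sum subsequence with at most $\ell$ terms. Wang and Zhao \cite{WZ} proved that
$$\mathsf s_{\le 2n-1-k}(C_n\oplus C_n)=2n-1+k\quad\text{for } k\in[0,n-1].$$

The inverse problem asks for all sequences of length $2n-2+k$ with no nonempty zero-sum subsequence of length at most $2n-1-k$. For $k\in\{0,1,n-1\}$, the answer comes from \emph{Property B}, which says that every minimal zero-sum sequence of length $2n-1$ has a term of multiplicity $n-1$. Property B was proved for primes by Reiher \cite{Reiher}, and the passage to composite $n$ is in \cite{GG,GGG}. For $n=p$ prime and $k\in[2,p-2]$, Grynkiewicz, Wang and Zhao \cite{GWZ} conjectured the answer and confirmed it for $k\le\frac{2p+1}{3}$. Grynkiewicz and Liu \cite{GL1,GL2} reduced the problem for all groups of rank two to this conjecture, which Ebert and Grynkiewicz then proved.

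\begin{theorem}[\cite{EG}]\label{main}
Let $G=C_p\oplus C_p$ with $p$ prime, and let $k\in[2,p-2]$. Suppose that $S$ is a sequence of $2p-2+k$ terms from $G$ with no nonempty zero-sum subsequence of length at most $2p-1-k$. Then
$$S=e_1^{[p-1]}\bdot e_2^{[p-1]}\bdot(e_1+e_2)^{[k]}$$
for some basis $(e_1,e_2)$ of $G$.
\end{theorem}

The purpose of this paper is to prove Theorem \ref{main} briefly and from first principles. The deepest input to the proof in \cite{EG} is Property B for primes, which is the subject of the dissertation \cite{Reiher}. We prove it here as well, in the following form.

\begin{theorem}[Property B, \cite{Reiher}]\label{propB}
Let $G=C_p\oplus C_p$ with $p$ an odd prime, and let $T$ be a minimal zero-sum sequence of $2p-1$ terms from $G$. Then there are an element $h\in G$ of multiplicity $p-1$ in $T$ and a linear form $\phi:G\to\F_p$ such that $\phi(h)=0$ and $\phi(g)=1$ for every term $g\ne h$ of $T$.
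\end{theorem}

Our only tool is that a finite difference lowers the degree of a polynomial. This is Olson's group algebra argument \cite{Olson} in another language. To prove Theorem \ref{propB}, we delete at most four terms from $T$ and study a signed count of the remaining subsums, which is a polynomial of degree at most three. The use of low-degree polynomials for Property B is due to Reiher, whose Proposition 10.1 works with the fourteen proper subsums of four elements. Here two of the four deleted terms are taken equal. This leaves a single equation (Lemma \ref{relation}), which we sum over the terms of $T$. For the details of \cite{Reiher} we rely on the account in \cite[Section 4]{Liu}, and we do not claim that each of our intermediate identities is new.

The deduction of Theorem \ref{main} keeps the plan of \cite{EG}: find a zero-sum subsequence of length $2p-1$, apply Property B to it, and apply Property B again to an auxiliary sequence. In \cite{EG}, the first step solves a system of $k$ binomial congruences, and here it is one weighted count. Our auxiliary sequence is a quotient of the rank three sequence in \cite[Lemma 3.5]{EG}, but it is defined directly in $G$, and the form $\phi$ then locates all terms of $S$ at once. This removes the analysis in $C_p\oplus C_p\oplus C_p$, the separate case that needs \cite[Lemma 15]{GWZ}, and the lower bound on the number of subsums used in \cite[Lemma 3.3]{EG}.

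\section{Preliminaries}

From now on, $p$ is an odd prime and $G=\F_p^2$. Nothing is lost, since the hypothesis of Theorem \ref{main} forces $p\ge5$. We write $[x,y]$ for the set of integers from $x$ to $y$.

A sequence $W=g_1\bdot\ldots\bdot g_\ell$ is a finite unordered list of terms, with repetition allowed. Its length is $|W|=\ell$, its sum is $\sigma(W)$, its set of distinct terms is $\supp(W)$, and the multiplicity of $g$ in it is $\vp_g(W)$. For $I\subseteq[1,\ell]$, put $\sigma_I=\sum_{i\in I}g_i$. The sequence $g^{[m]}$ consists of $m$ copies of $g$, and $W\bdot J^{[-1]}$ is what remains of $W$ when a subsequence $J$ is deleted. A sequence is \emph{zero-sum free} if it has no nonempty zero-sum subsequence. A nonempty zero-sum sequence is \emph{minimal} if all its proper subsequences are zero-sum free.

For a function $f:\F_p^r\to\F_p$, we write $\deg f\le d$ if $f$ is given by a polynomial of total degree at most $d$. For $d<0$, this means $f=0$. Given $g\in\F_p^r$, define
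$$\nabla_gf(z)=f(z)-f(z+g).$$
These operators commute, and each lowers the degree by at least one. For a sequence $W=g_1\bdot\ldots\bdot g_\ell$, put $\nabla_W=\nabla_{g_1}\cdots\nabla_{g_\ell}$, so that
\begin{equation}\label{expand}
\nabla_Wf(z)=\sum_{I\subseteq[1,\ell]}(-1)^{|I|}f(z+\sigma_I).
\end{equation}
By Fermat's little theorem, the indicator function of $\{0\}\subseteq G$ is
$$\delta(s,t)=(1-s^{p-1})(1-t^{p-1}).$$
Parts (a) and (b) of the next lemma are Olson's argument, and part (c) is the product rule for derivations of the group algebra.

\begin{lemma}\label{basic}
Let $W=g_1\bdot\ldots\bdot g_\ell$ be a sequence of terms from $G$.
\begin{itemize}
\item[(a)] We have $\deg\nabla_W\delta\le 2p-2-\ell$.
\item[(b)] If $W$ is zero-sum free, then $\nabla_W\delta(0)=1$, and so $\ell\le2p-2$.
\item[(c)] For every $z\in G$, the following identity holds in $G$:
$$\big(\nabla_W\delta(z)\big)\,z=\sum_{i=1}^{\ell}\big(\nabla_{W\bdot g_i^{[-1]}}\delta(z+g_i)\big)\,g_i.$$
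\end{itemize}
\end{lemma}

\begin{proof}
Part (a) holds because $\deg\delta\le2p-2$. In (b), only $I=\emptyset$ contributes to \eqref{expand}, and the bound on $\ell$ then follows from (a). For (c), note that $z=-\sum_{i\in I}g_i$ whenever $\delta(z+\sigma_I)\ne0$. Hence
$$\sum_I(-1)^{|I|}\delta(z+\sigma_I)\,z=\sum_{i=1}^\ell\Big(\sum_{I\ni i}(-1)^{|I|-1}\delta(z+\sigma_I)\Big)g_i,$$
which is the claim by \eqref{expand}.
\end{proof}

\section{Proof of main result}

We begin with Theorem \ref{propB}. Until its proof is complete, fix a minimal zero-sum sequence $T$ of $2p-1$ terms from $G$, and write $m_g=\vp_g(T)$. By minimality, $m_0=0$ and $m_g\le p-1$ for all $g$. For a nonempty subsequence $J$ of $T$, put
$$f_J=\nabla_{T\bdot J^{[-1]}}\delta.$$
We omit the dots in the subscript $J$. Lemma \ref{basic} and the definition give
\begin{equation}\label{rules}
\deg f_J\le|J|-1,\qquad f_J(0)=1,\qquad \nabla_gf_{Jg}=f_J,
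\end{equation}
the last whenever $J\bdot g$ is a subsequence of $T$.

In particular, $f_g=1$ for each term $g$. If $g\bdot g'$ is a subsequence of $T$, then \eqref{rules} shows that
\begin{equation}\label{lambda}
f_{gg'}=1-\lambda_{gg'}\quad\text{for a linear form $\lambda_{gg'}$ with }\lambda_{gg'}(g)=\lambda_{gg'}(g')=1.
\end{equation}
This recovers the known fact that \emph{two terms of $T$ on the same line through the origin are equal}. There are only $p+1<2p-1$ such lines, so $T$ has a repeated term.

Fix a term $a$ of maximum multiplicity, so $m_a\ge2$. Choose linear coordinates $(s,t)$ on $G$ in which $a=(1,0)$ and $\lambda_{aa}(s,t)=s$. The set $B=\supp(T)\setminus\{a\}$ is nonempty, and each $b=(x_b,y_b)\in B$ has $y_b\ne0$. Define $\xi_b,u_b\in\F_p$ by
\begin{equation}\label{xi}
x_b=1+\xi_by_b\quad\text{and}\quad u_by_b=\xi_bx_b,\qquad\text{so that}\quad u_by_b^2=x_b(x_b-1).
\end{equation}
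Then \eqref{lambda} gives
\begin{equation}\label{affine}
f_{aa}(s,t)=1-s\quad\text{and}\quad f_{ab}(s,t)=1-s+\xi_bt.
\end{equation}

\begin{lemma}\label{sums}
We have
$$\sum_{b\in B}m_by_b=0,\qquad\sum_{b\in B}m_by_bu_b=0,\qquad\sum_{b\in B}m_by_b\xi_b=1.$$
\end{lemma}

\begin{proof}
The first sum is the second coordinate of $\sigma(T)=0$. For the others, apply Lemma \ref{basic}(c) with $W=T\bdot a^{[-1]}$ and $z=(0,1)$. The left side is $f_a(z)z=z$. On the right, a term $g$ of $W$ has coefficient $f_{ag}(z+g)$. By \eqref{affine}, this is $0$ if $g=a$ and is $\xi_g$ if $g\in B$. Thus
\[(0,1)=\sum_{b\in B}m_b\xi_b\,(x_b,y_b)=\sum_{b\in B}m_by_b\,(u_b,\xi_b).\qedhere\]
\end{proof}

\begin{lemma}\label{relation}
If $b,c\in B$ and $y_b\ne y_c$, then $u_b+u_c-2\xi_b\xi_c=0$.
\end{lemma}

\begin{proof}
Put $E=u_b+u_c-2\xi_b\xi_c$ and $H(s,t)=s^2-2\xi_cst+u_ct^2$. We first show that
\begin{equation}\label{quadratic}
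2f_{aac}(a+z)=H(z)-s\quad\text{for all }z=(s,t)\in G.
\end{equation}
We have $H(z+a)=H(z)+2s-2\xi_ct+1$, and \eqref{xi} gives $H(z+c)=H(z)+2s+x_c$. So $\nabla_a$ and $\nabla_c$ send the right side of \eqref{quadratic} to $-2s+2\xi_ct$ and $-2s$, respectively. By \eqref{rules} and \eqref{affine}, they do the same to the left side. Since $a$ and $c$ generate $G$, the two sides differ by a constant. Both equal $2$ at $z=-a$, which proves \eqref{quadratic}.

Now let $f=f_{aabc}$, and for $g\in G$ define
\begin{align*}
L(g)&=2f(a-g)+3f(a)-6f(a+g)+f(a+2g)\\
&=2\nabla_gf(a-g)+5\nabla_gf(a)-\nabla_gf(a+g).
\end{align*}
As $\deg f\le3$, we can write $f(a+g)=P_0+P_1(g)+P_2(g)+P_3(g)$ with $P_d$ homogeneous of degree $d$. Substituting into the first line gives $L=-6P_1$. Hence
$$M=2L+2\lambda_{bc}$$
is a linear form, and its definition is symmetric in $b$ and $c$. We evaluate it at $a$ and at $b$, using the second expression for $L$.

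By \eqref{rules}, the function $\nabla_af=f_{abc}$ satisfies $f_{abc}(0)=1$ and $\nabla_af_{abc}=1-\lambda_{bc}$. Its values at $0$, $a$, $2a$ are therefore $1$, $0$, $\lambda_{bc}(a)-1$. Thus $L(a)=3-\lambda_{bc}(a)$, and $M(a)=6$.

Since $\nabla_bf=f_{aac}$, equation \eqref{quadratic} gives
$$2L(b)=2\big(H(b)+x_b\big)-\big(H(b)-x_b\big)=H(b)+3x_b.$$
By \eqref{xi}, we have $x_b^2=x_b+u_by_b^2$ and $x_by_b=y_b+\xi_by_b^2$, so $H(b)=x_b-2\xi_cy_b+Ey_b^2$. Also $\lambda_{bc}(b)=1=x_b-\xi_by_b$. Altogether,
$$M(b)=6x_b-2(\xi_b+\xi_c)y_b+Ey_b^2.$$
On the other hand, $M(b)=6x_b+y_bM(0,1)$ by linearity. Hence
$$Ey_b=M(0,1)+2(\xi_b+\xi_c).$$
Exchanging $b$ and $c$ changes neither $E$ nor the right side. So $Ey_b=Ey_c$, and $E=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{propB}]
It suffices to find a linear form $\phi$ whose values on the terms of $T$ lie in $\{0,1\}$ and are not all $0$. Indeed, $\sigma(T)=0$ then forces exactly $p$ terms to have value $1$. The other $p-1$ terms lie on the line $\ker\phi$, so they are equal.

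If $y_b$ has the same value $y$ for all $b\in B$, take $\phi(s,t)=t/y$. Assume from now on that this is not the case.

We claim that some $c\in B$ satisfies $y_b\ne y_c$ for all $b\in B\setminus\{c\}$. This is clear unless there are distinct $d,d'\in B$ with $y_d=y_{d'}$. In that case $\xi_d\ne\xi_{d'}$, and Lemma \ref{relation} gives
$$2(\xi_d-\xi_{d'})\xi_c=u_d-u_{d'}\quad\text{for every $c\in B$ with $y_c\ne y_d$}.$$
All these $c$ therefore have the same $\xi_c$, so each $c=(1+\xi_cy_c,y_c)$ is determined by $y_c$. There is at least one such $c$, and it proves the claim.

Fix $c$ as in the claim. Using Lemma \ref{sums}, Lemma \ref{relation} and \eqref{xi}, in this order, we obtain
$$-2\xi_c=\sum_{b\in B}m_by_b(u_b+u_c-2\xi_b\xi_c)=2m_cy_c(u_c-\xi_c^2)=2m_c\xi_c.$$
So $m_c=p-1$ or $\xi_c=0$. If $m_c=p-1$, then $m_a=p-1$ by the choice of $a$, and $T=a^{[p-1]}\bdot c^{[p-1]}\bdot(a+c)$. This contradicts the choice of $c$, because $y_{a+c}=y_c$. Hence $\xi_c=0$, and so $u_c=0$. Lemma \ref{relation} now gives $u_b=0$ for all $b\in B$, which by \eqref{xi} means $x_b\in\{0,1\}$. Since $a=(1,0)$, we can take $\phi(s,t)=s$.
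\end{proof}

We turn to Theorem \ref{main}. The next lemma is contained in \cite[Lemma 3.2]{EG}, which extends \cite[Lemma 14]{GWZ}. We prove (a) as in \cite{EG}, and (b) by a count of Chevalley--Warning type.

\begin{lemma}\label{lengths}
Let $k$ and $S$ be as in Theorem \ref{main}.
\begin{itemize}
\item[(a)] Every nonempty zero-sum subsequence of $S$ has its length in $[2p-k,2p-1]\cup[3p-k,3p-2]$.
\item[(b)] $S$ has a minimal zero-sum subsequence of length $2p-1$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $V$ be a nonempty zero-sum subsequence, so $|V|\ge2p-k$. If $V$ is minimal, then deleting one term and applying Lemma \ref{basic}(b) gives $|V|\le2p-1$. Otherwise $V$ splits into two nonempty zero-sum sequences, and
$$3p-k\le2(2p-k)\le|V|\le|S|\le3p-2.$$

(b) The polynomial $\delta(s,t)\prod_{j=2}^k(w+j)$ in the variables $s,t,w$ has degree $|S|-1$. It is therefore annihilated by the product of the operators $\nabla_{(g,1)}$ over all terms $g$ of $S$. Evaluating \eqref{expand} at the origin gives
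$$\sum_{I\subseteq[1,|S|],\ \sigma_I=0}(-1)^{|I|}\prod_{j=2}^k(|I|+j)=0\quad\text{in }\F_p.$$
The empty set contributes $k!\ne0$. So some nonempty zero-sum subsequence has length not congruent to any of $-2,\ldots,-k$ modulo $p$. By (a), its length is $2p-1$. It is minimal because $2p-1<2(2p-k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{propB}, the subsequence from Lemma \ref{lengths}(b) contains some $e_1\ne0$ exactly $p-1$ times. Listing its other $p$ terms first, we can write
$$S=e_1^{[p-1]}\bdot g_1\bdot\ldots\bdot g_{p+k-1}\quad\text{with}\quad g_1+\ldots+g_p=e_1.$$
Consider the following sequence of length $2p-2$:
$$U=e_1^{[p-1-k]}\bdot(g_1-e_1)\bdot\ldots\bdot(g_{p+k-1}-e_1).$$

Suppose that $U$ has a nonempty zero-sum subsequence, say $je_1+\sum_{i\in I}(g_i-e_1)=0$ with $j\in[0,p-1-k]$. Then $I\ne\emptyset$, as $e_1$ has order $p$. Take $r\in[0,p-1]$ with $r\equiv j-|I|\pmod p$. The terms $g_i$ with $i\in I$, together with $r$ copies of $e_1$, form a nonempty zero-sum subsequence of $S$ whose length is congruent to $j$ modulo $p$. This contradicts Lemma \ref{lengths}(a), which allows only the residues in $[p-k,p-1]$.

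Thus $U$ is zero-sum free, and $U'=U\bdot(-\sigma(U))$ is a minimal zero-sum sequence of length $2p-1$. Let $h$ and $\phi$ be given by Theorem \ref{propB} for $U'$. No $g_i$ equals $2e_1$, since otherwise $e_1^{[p-2]}\bdot g_i$ would be a zero-sum subsequence of $S$ of length $p-1$. As $k\in[2,p-2]$, it follows that
$$1\le p-1-k\le\vp_{e_1}(U')\le p-k\le p-2.$$
So $e_1$ is a term of $U'$ other than $h$, and $\phi(e_1)=1$. Put $e_2=e_1+h$. Since $h\neq 0$ and $\phi(h)=0$, the pair $(e_1,e_2)$ is a basis of $G$, and $\phi(e_2)=1$.

We have $\sum_{i=1}^p\phi(g_i-e_1)=\phi(e_1)=1$, and each of the $p$ summands is $0$ or $1$. Hence exactly $p-1$ of them are $0$, and the corresponding $g_i$ equal $e_2$. These account for all copies of $h$ in $U'$, so each of the other $k$ terms $g_i$ has $\phi(g_i)=2$.

We finish as in \cite[Lemma 3.3]{EG}. Write such a term as $g_i=\alpha e_1+\beta e_2$ with $\alpha,\beta\in[1,p]$, so that $\alpha+\beta\in\{2,p+2\}$. If $\alpha+\beta=p+2$, then $e_1^{[p-\alpha]}\bdot e_2^{[p-\beta]}\bdot g_i$ is a zero-sum subsequence of $S$ of length $p-1$, which is excluded. So $\alpha=\beta=1$, and $S=e_1^{[p-1]}\bdot e_2^{[p-1]}\bdot(e_1+e_2)^{[k]}$.
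\end{proof}

\end{document}
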